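\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cir}{\operatorname{cir}}
\newcommand{\eps}{\varepsilon}

\title{Circular dimension, order and maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circular-arc graph is the intersection graph of a family of arcs of a circle. The \emph{circular dimension} $\cir(G)$ of a graph $G$ is the least number of circular-arc graphs on $V(G)$ whose common edges are exactly the edges of $G$. It is the analogue of boxicity in which the boxes lie on a torus.

We show that the largest circular dimension of a graph on $n$ vertices is $(\frac12+o(1))\,n/\log_2 n$, and that the largest circular dimension of a graph of maximum degree $\Delta$ is $(\frac12+o(1))\Delta$. This gives asymptotically exact answers to two questions of Esperet and Wiechert. In both cases even the order of growth was open.
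\end{abstract}

An \emph{arc} is a closed connected proper subset of a circle, possibly a single point. A graph is a \emph{circular-arc graph} if its vertices can be given arcs so that two of them are adjacent precisely when their arcs meet. Every interval graph is of this kind. Any graph $G$ can be obtained by taking several circular-arc graphs on $V(G)$ and keeping the edges common to all of them, and the least number needed is the \emph{circular dimension} $\cir(G)$. With interval graphs in place of circular-arc graphs one gets the \emph{boxicity} of Roberts \cite{Roberts}, which is therefore an upper bound on $\cir(G)$.

Circular dimension was introduced in 1979 by Feinberg \cite{Feinberg}. It can be far smaller than boxicity: the complement of a perfect matching on $n$ vertices is a circular-arc graph, while its boxicity is $n/2$, the largest possible \cite{Roberts}. Esperet and Wiechert \cite{EW} bounded the circular dimension in terms of the strong $2$-coloring number, and ended their paper with two questions.

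The first asks for the maximum of $\cir(G)$ over graphs on $n$ vertices. A counting argument of Shearer \cite{Shearer} from 1980 gives the lower bound $\Omega(n/\log n)$, and the best earlier upper bound known to us is linear in $n$. The second asks for the maximum over graphs of maximum degree $\Delta$. Here counting gives $\Omega(\Delta)$ \cite{EW}, and Aravind and Subramanian \cite{AS} proved the upper bound $O(\Delta\log\Delta/\log\log\Delta)$. Bounds on boxicity cannot improve this, because the corresponding maximum for boxicity is $\Theta(\Delta\log\Delta)$, by the work of Adiga, Bhowmick and Chandran \cite{ABC} and the recent theorem of Groenland, Montgomery, Nenadov and Sauermann \cite{GMNS}. We prove that the two maxima are
\[
\Bigl(\frac12+o(1)\Bigr)\frac{n}{\log_2 n}
\qquad\mbox{and}\qquad
\Bigl(\frac12+o(1)\Bigr)\Delta .
\]
Theorems \ref{upn} and \ref{upd} give the upper bounds, and Theorems \ref{lown} and \ref{lowd} the lower bounds.

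Our starting point is the proof by Chandran, Francis and Sivadasan \cite{CFS} that boxicity is at most $2\Delta^2+2$. They color the square of the graph, so that each vertex has at most one neighbor in each color class. Once a class is ordered, the non-neighbors of a vertex in it form just two runs, and two interval graphs dispose of these however large the class is. On a circle many ordered classes can share one coordinate, with each remaining vertex choosing the class in which to use it. We exploit this to keep almost every vertex at work in almost every coordinate.

Several other ingredients have a history. Arcs that omit the run between two neighbors occur in \cite{EW}. The link between circular-arc graphs covered by two cliques and two-dimensional orders, which underlies Lemma \ref{model} and Theorem \ref{lown}, goes back to Trotter and Moore \cite{TM}. Theorem \ref{upn} uses Lupanov's device \cite{Lupanov} of tabulating all subsets of small classes. Closely related results on covers by complete bipartite graphs are due to Pudl\'ak and R\"odl \cite{PR}, to Erd\H os and Pyber \cite{EP} and, with the constant $1/2$, to Krapivin et al.\ \cite{KPSS}. In Theorem \ref{upd} the first random partition follows F\"uredi and Kahn \cite{FK}, and the pairing of its classes is the decomposition of a complete graph into star forests of Akiyama and Kano \cite{AK}. Theorem \ref{lowd} counts the short edges of a random regular graph, as Alon et al.\ \cite{ABCMR} did for separation dimension.

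All graphs are finite and simple. The \emph{square} $F^2$ of a graph $F$ joins the vertices at distance $1$ or $2$ in $F$. A \emph{model} of $G$ assigns arcs to the vertices so that adjacent vertices get intersecting arcs. It \emph{separates} two vertices if their arcs are disjoint. Thus $\cir(G)\le d$ if some $d$ models together separate all non-adjacent pairs. A \emph{list} is a linearly ordered set of vertices, and a \emph{run} is a set of consecutive members of a list. A run is \emph{admissible} for a vertex $b$ if it contains neither $b$ nor a neighbor of $b$. Besides Hall's theorem we need two standard facts.

\medskip\noindent
\textbf{Fact [Chernoff].} \emph{If $Y$ is binomial with mean $\mu$ and $0<\theta\le1$, then $\Pr(|Y-\mu|\ge\theta\mu)\le 2e^{-\theta^2\mu/3}$.}

\medskip\noindent
\textbf{Fact [Local lemma, Erd\H os and Lov\'asz \cite{EL}].} \emph{Suppose that each of finitely many events has probability at most $p$ and is mutually independent of all but at most $k$ of the others. If $ep(k+1)\le1$, then with positive probability none of them occurs.}

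\begin{lem}\label{model}
Let $A,B,X$ be disjoint sets of vertices of $G$, where $A$ is a list, $G[X]$ has maximum degree at most $1$, and no edge joins $X$ to $A$. For each $b\in B$ let $J_b$ be a run of $A$ admissible for $b$. Then a single model separates each $b\in B$ from all of $J_b$, and also separates all non-adjacent pairs in $X$.
\end{lem}

\begin{proof}
Identify $A$ with $1,\dots,h$ and use the circle $\mathbb R/(2h+1)\mathbb Z$. Give $a\in A$ the arc $[a,a+h]$. If $J_b=\{i,\dots,j\}$ is non-empty, give $b$ the complement of $(i-\frac12,\,j+h+\frac12)$. Give the components of $G[X]$ distinct points of $[0,\frac12]$, and give every remaining vertex the arc $[0,2h+\frac12]$.

The arcs of $A$ all contain $h$, and the arcs of the vertices outside $A\cup X$ all contain $[0,\frac12]$. So the separated pairs are the pairs $ab$ with $a\in J_b$, the pairs between $X$ and $A$, and the pairs in different components of $G[X]$. None of these is an edge. The last kind includes every non-adjacent pair in $X$.
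\end{proof}

The next lemma allows each vertex to choose its runs from a large stock of lists, at a cost of about one model per run. The $o(1)$ term depends only on $m$.

\begin{lem}\label{stock}
Let $V(G)$ be partitioned into $g\le m^2$ classes. Let each class have a stock of at most $M\le m/\ln^4 m$ lists of its own vertices, with repeated lists counted as different. Suppose that each vertex $b$ chooses at most $m$ lists from the stocks of classes other than its own, and one admissible run in each chosen list. Then $(1+o(1))m$ models separate every vertex from all of its chosen runs.
\end{lem}

\begin{proof}
Put $\eta=1/\ln m$ and $T=\lceil m/(1-3\eta)\rceil$. In each of $T$ rounds, each class independently displays at most one list from its stock, each with probability $\eta/M$. A class that displays nothing is \emph{idle}. By the Chernoff bound, with probability $1-o(1)$ every class is idle in at least $(1-2\eta)T\ge m+\eta T$ rounds.

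Fix a class $C$ and condition on a set of at least $m+\eta T$ rounds being its idle rounds. Let $I$ be a set of $u$ lists of other classes, where $1\le u\le m$. A given round displays no member of $I$ with probability at most $e^{-\eta u/M}$. Hence the probability that fewer than $u$ idle rounds of $C$ display a member of $I$ is at most
\[
T^u e^{-\eta^2Tu/M}\le\bigl(Te^{-\ln^2m}\bigr)^u .
\]
The sum over all $C$ and $I$ is at most $g\sum_{u\ge1}(gMTe^{-\ln^2m})^u=o(1)$. Fix an outcome with none of these failures. By Hall's theorem, each vertex can match its chosen lists to distinct rounds in which they are displayed and its own class is idle. For each round apply Lemma \ref{model}, with $A$ the concatenation of the displayed lists, $B$ the set of vertices using that round, and $X=\emptyset$.
\end{proof}

\begin{thm}\label{upn}
Every graph $G$ on $n$ vertices satisfies $\cir(G)\le(\frac12+o(1))\,n/\log_2n$.
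\end{thm}

\begin{proof}
Let $s=\lfloor\log_2n-6\log_2\log_2n\rfloor$, $g=\lceil n/s\rceil$ and $m=\lfloor g/2\rfloor$. Split $V(G)$ into classes $V_i$, $i\in\mathbb Z_g$, of size at most $s$. The stock of $V_i$ has one list for each subset of $V_i$. For large $n$ we have $2^s\le m/\ln^4m$.

Let each $b\in V_j$ choose, for $i=j+1,\dots,j+m$, the whole list of its non-neighbors in $V_i$. Of any two classes, one is among the $m$ classes following the other. So Lemma \ref{stock} gives $(1+o(1))m$ models that separate all non-adjacent pairs in different classes. The non-adjacent pairs inside the classes form a graph of maximum degree less than $s$, which is a union of $2s$ matchings. Each matching needs one model, by Lemma \ref{model} with runs of size one.
\end{proof}

\begin{thm}\label{upd}
Every graph $G$ of maximum degree $\Delta$ satisfies $\cir(G)\le(\frac12+o(1))\Delta$, where the $o(1)$ term depends only on $\Delta$.
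\end{thm}

\begin{proof}
Fix an integer $w\ge20$, put $\eps=1/w$, and let $\Delta$ be large. Implicit constants may depend on $\eps$. Let
\[
\ell=\lceil\Delta/\ln^2\Delta\rceil,\qquad D=\lceil(1+\eps)\Delta/(2\ell)\rceil=\Theta(\ln^2\Delta).
\]
We use the local lemma in three places. In each, the vertices make independent random choices. Every vertex has at most one bad event, which has probability $e^{-\Omega(D)}$ and is determined by the choices made within distance $2$ of it. Since $\Delta^4e^{-\Omega(D)}\to0$, all bad events can be avoided.

Place the vertices uniformly at random in classes $V_i$, $i\in\mathbb Z_{2\ell}$. By the Chernoff bound and the local lemma, we may assume that every vertex has fewer than $D$ neighbors in every class. Put $U_i=V_i\cup V_{i+\ell}$ for $0\le i<\ell$. Make each vertex of $V_j$ \emph{responsible} for the classes $V_{j+1},\dots,V_{j+\ell-1}$. If two vertices lie in different sets $U_i$, then one is responsible for the class of the other. A vertex outside $U_i$ is responsible for exactly one of the two classes in $U_i$.

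The non-neighbors of a vertex in an ordered class form at most $D$ runs. So $D$ models for each $U_i$ would separate all non-adjacent pairs lying in different sets $U_i$. This already uses our whole budget, and the task is to make the same models work inside the sets $U_i$ as well. In Steps 1--4 we fix one set $U=U_i$. For $b\notin U$, let $W_b$ be the class in $U$ for which $b$ is responsible, and let $N_b$ be the set of its neighbors in $W_b$.

\medskip\noindent\emph{Step 1: colors and stars.}
Let $H=G[U]^2$. Give each vertex of $U$ one of $D^2$ colors at random. A vertex of $N_b$ \emph{clashes} if another vertex of $N_b$ has the same color. When the colors on $N_b$ are revealed one by one, each repeats an earlier one with conditional probability at most $1/D$. Thus more than $\eps D$ vertices of $N_b$ clash with probability at most $2^DD^{-\eps D/2}$. Apply the local lemma, and then refine the coloring by a greedy proper coloring of $H^2$. We obtain a coloring of $U$ with $D^{O(1)}$ colors in which at most $\eps D$ vertices of each $N_b$ clash, and each vertex has at most one $H$-neighbor of each color.

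For each $b\notin U$, start with the vertices of $N_b$ that do not clash. As long as possible, remove from this set a vertex together with $w$ of its $H$-neighbors in the set. Call the removed sets the \emph{stars} of $b$; there are at most $\eps D$ of them. The remaining set $S_b$ induces a subgraph of $H$ of maximum degree less than $w$.

\medskip\noindent\emph{Step 2: the main models.}
Following Lov\'asz \cite{Lovasz}, partition $U$ into $X_1,\dots,X_D$ with as few edges as possible inside the parts. As $G[U]$ has maximum degree less than $2D$, each $G[X_t]$ has maximum degree at most $1$; otherwise moving a vertex would improve the partition. For $a\in U$ let $\Gamma(a)$ consist of $a$ and its neighbors in $G[U]$. Put $\delta=\frac12\eps^{2+2/\eps^2}$, and fix an integer $K$ with $(1-\delta^2/3600)^K\le\eps/2$.

We run $D$ independent rounds. In round $t$ the following choices are made independently. Each vertex of $X_t$ is \emph{dropped} with probability $\eps$, leaving a set $X_t'$. Each vertex of $U$ draws a \emph{ticket} from $\{0,1,\dots,2K\}$, where each non-zero value has probability $1/D$. Call $a\in U$ \emph{free} in round $t$ if $\Gamma(a)\cap X_t'=\emptyset$.

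For a class $W\subseteq U$ and $1\le k\le2K$, the \emph{block} $(W,k)$ consists of the free vertices of $W$ with ticket $k$, arranged according to a linear order of $U$ fixed in advance. Let $A_t$ be the concatenation of the blocks $(W,1),\dots,(W,2K)$, first for one class and then for the other. It is disjoint from $X_t'$ and has no edges to $X_t'$. The \emph{type} of a vertex of $U$ records its class, its color, all its tickets, and whether it is free in each round in which its ticket is non-zero. Every block of every round is a union of types.

Each $b\notin U$ keeps two sets $R$ and $L$, both initially $S_b$. It \emph{succeeds} in round $t$ if, for some $k$, the block $(W_b,2k-1)$ meets $N_b$ in a single vertex $a$, the block $(W_b,2k)$ meets $N_b$ in a single vertex $a'$, and $a\in R$, $a'\in L$. In that case take the least such $k$, let $J_b$ be the run of $A_t$ strictly between $a$ and $a'$, and delete $a$ from $R$ and $a'$ from $L$. The run $J_b$ is admissible for $b$.

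Apply Lemma \ref{model} to $A_t$, the successful vertices and $X_t'$. The resulting model separates the non-adjacent pairs in $X_t'$. It also separates $b$ from all vertices of the type of $a$ that follow $a$, and from all vertices of the type of $a'$ that precede $a'$. Hence:
\begin{quote}
$(*)$ If $a\in S_b$ has been deleted from both $R$ and $L$, then $b$ has been separated from every other vertex of the type of $a$.
\end{quote}

\noindent\emph{Step 3: few rounds are wasted.}
Fix $b\notin U$, and note that $|R|=|L|$ at all times. We claim that $|R|\le3\eps D$ at the end, except with probability $e^{-\Omega(D)}$.

Call $a\in N_b$ \emph{heavy} in round $t$ if $|\Gamma(a)\cap X_t|>2/\eps^2$. Since $|\Gamma(a)|\le2D$, each vertex is heavy in at most $\eps^2D$ rounds. Call a round \emph{good} if at most $\eps D$ vertices of $N_b$ are heavy in it. As $|N_b|<D$, at most $\eps D$ rounds are not good.

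Condition on any history at which a good round $t$ begins with $|R|\ge2\eps D$. At least $\eps D$ vertices of $R$ are not heavy. By Step 1, at least $\eps D/w=\eps^2D$ of them form an independent set of $H$. Their sets $\Gamma(a)$ are pairwise disjoint, so they are free independently, each with probability at least $\eps^{2/\eps^2}$. The same holds for $L$. With probability $1-o(1)$, therefore, each of $R$ and $L$ has at least $\delta D$ free vertices. In that case choose disjoint sets $R'\subseteq R$ and $L'\subseteq L$ of free vertices, each of size at least $\delta D/3$.

Now reveal, for $k=1,\dots,K$ in turn, which vertices of $N_b$ drew the tickets $2k-1$ and $2k$. At stage $k$, a vertex whose ticket has not yet appeared draws each of these values with probability $p=1/(D-2k+2)\in[1/D,2/D]$. Suppose that at most $\delta D/6$ tickets have appeared so far. Consider the event that each of the two values is drawn exactly once in $N_b$, the first in $R'$ and the second in $L'$. It implies success, and its conditional probability is at least
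\[
(\delta D/6)^2p^2(1-2p)^D\ge\frac{\delta^2}{36}\Bigl(1-\frac4D\Bigr)^D\ge\frac{\delta^2}{3600}.
\]
The expected number of non-zero tickets in $N_b$ is at most $2K$, so their number exceeds $\delta D/6$ with probability $o(1)$. Altogether $b$ fails in this round with conditional probability at most $(1-\delta^2/3600)^K+o(1)\le\eps$.

The number of good rounds that begin with $|R|\ge2\eps D$ and in which $b$ fails is thus stochastically dominated by a binomial variable with parameters $D$ and $\eps$. It is at most $2\eps D$, except with probability $e^{-\Omega(D)}$. Then either $|R|$ falls below $2\eps D$, or $b$ succeeds at least $(1-3\eps)D$ times. Since $|S_b|<D$, the claim follows.

Call a vertex of $U$ \emph{regular} if it draws at most $2K/\eps$ non-zero tickets over all rounds, and \emph{irregular} otherwise. Regularity depends only on the type, and there are $D^{O(1)}$ regular types. Vertices are irregular independently, each with probability at most $\eps$ by Markov's inequality. By the claim, the Chernoff bound and the local lemma, we can fix an outcome of Step 2 such that
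\begin{itemize}
\item each $b\notin U$ ends with $|R|=|L|\le3\eps D$, and $N_b$ contains at most $2\eps D$ irregular vertices;
\item each vertex of $U$ has at most $4\eps D$ dropped neighbors in $U$.
\end{itemize}

\noindent\emph{Step 4: the remaining non-neighbors.}
For each class $W\subseteq U$ we prepare the following lists.
\begin{enumerate}
\item[(a)] One list of all irregular vertices of $W$.
\item[(b)] One list of all regular vertices of $W$, arranged type by type, and every list obtained from it by deleting at most $w$ types.
\item[(c)] For all distinct colors $c_0,\dots,c_w$, a list of the vertices of $W$ with these colors. Among them, group each vertex of color $c_0$ with its $H$-neighbors. The groups are disjoint by Step 1, and we order the list so that each group is a run.
\end{enumerate}
There are $D^{O(1)}$ lists. We claim that, for each $b$ with $W_b=W$, at most $20\eps D$ admissible runs of these lists cover all non-neighbors of $b$ in $W$ from which $b$ was not separated in Step 2.

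The irregular non-neighbors form at most $2\eps D+1$ runs of the list (a). Next cut the sequence of regular types into at most $\eps D+1$ intervals, each containing at most $w$ types that meet $N_b$. Deleting those types from an interval leaves an admissible run of a list in (b). These runs cover all regular types that miss $N_b$.

For each star of $b$, take the list in (c) given by its colors, with $c_0$ the color of its center. The star is one of the groups. Its vertices do not clash, so the list contains no other vertex of $N_b$. The two runs on either side of the star are therefore admissible. In this way at most $2\eps D$ runs cover the non-neighbors of $b$ in all types that meet a star.

A type that meets $S_b\setminus(R\cup L)$ is dealt with by $(*)$. In any regular type still left, every vertex of $N_b$ clashes or lies in the final set $R\cup L$. There are at most $7\eps D$ such vertices. In a type containing $u\ge1$ of them, the non-neighbors of $b$ form at most $u+1\le2u$ runs of the full list in (b). The total number of runs is at most $19\eps D+2\le20\eps D$, as claimed.

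\medskip\noindent\emph{Step 5: counting the models.}
Carry out Steps 1--4 for every $U_i$, using $\ell D$ main models in all. Form the stock of each class by repeating each of its lists $D$ times, so that a vertex may take several runs from one list. Apply Lemma \ref{stock} with $g=2\ell$, $M=D^{O(1)}$ and $m=\lceil20\eps\ell D\rceil=\Theta(\Delta)$. With $(1+o(1))m$ further models, all non-adjacent pairs lying in different sets $U_i$ are separated.

The dropped vertices of $U_i$ can be partitioned into at most $4\eps D+1$ independent sets. For each of these, one model separates all its pairs. Together with $X_1',\dots,X_D'$ these sets partition $U_i$ into at most $2D$ \emph{parts}, and the non-adjacent pairs inside each part are now separated.

Only pairs in different parts of the same $U_i$ remain. Number the parts of each $U_i$ with $\lceil\log_2(2D)\rceil$ binary digits. For a given digit, let $A$ consist of all vertices of $G$ for which it is $0$, listed so that each $A\cap U_i$ is a run. Let $B$ consist of all other vertices. The non-neighbors of $b\in B\cap U_i$ in $A\cap U_i$ form at most $2D$ runs. So $2D$ applications of Lemma \ref{model} deal with this digit for all $i$ at once. Therefore
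\begin{align*}
\cir(G)&\le\ell D+(1+o(1))m+\ell(4\eps D+1)+2D\lceil\log_2(2D)\rceil\\
&\le(1+24\eps+o(1))(1+\eps)\frac\Delta2 .
\end{align*}
Since $\eps$ can be arbitrarily small, the theorem follows.
\end{proof}

For the lower bounds we put models in a normal form. Lengthening the arcs slightly makes all endpoints distinct and changes no intersections. Cut the circle at a point that is not an endpoint, so that the endpoints are linearly ordered. Let the arc of $v$ start at $l(v)$ and end at $r(v)$. It \emph{wraps} if it contains the cut point. Two wrapping arcs meet. Two arcs $u,v$ that do not wrap are disjoint exactly when $r(u)<l(v)$ \emph{or} $r(v)<l(u)$. If just one of them wraps, they are disjoint exactly when $r(u)<l(v)$ \emph{and} $r(v)<l(u)$.

\begin{thm}\label{lown}
Almost all graphs $G$ on $n$ labeled vertices satisfy $\cir(G)\ge(\frac12-o(1))\,n/\log_2n$.
\end{thm}

\begin{proof}
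Let $s=\lceil3\log_2n\rceil$. Let $\mathcal F$ be the set of circular-arc graphs on the given $n$ vertices whose complements have no subgraph $K_{s,s}$. We claim that
\begin{equation}\label{count}
\log_2|\mathcal F|\le n\log_2n+O(n\log\log n).
\end{equation}
This suffices. The complement of a uniformly random graph contains $K_{s,s}$ with probability at most $n^{2s}2^{-s^2}=o(1)$. If it does not, then every circular-arc supergraph lies in $\mathcal F$. At most $|\mathcal F|^d$ graphs are intersections of $d$ or fewer members of $\mathcal F$. By (\ref{count}) this number is $o(2^{\binom n2})$ when $d\le(\frac12-\gamma)n/\log_2n$ for a fixed $\gamma>0$.

Let $F\in\mathcal F$ be given by arcs in normal form. Among the arcs that do not wrap, put into a set $Z$ the $s$ arcs that end first, and all arcs that start after these have ended. There are fewer than $s$ of the latter, so $|Z|\le2s$. (If fewer than $s$ arcs do not wrap, put them all in $Z$.) The other non-wrapping arcs have a common point and form a clique $A$. The wrapping arcs form a clique $B$. Place $a\in A$ at the point $(-l(a),r(a))$ of the plane, and $b\in B$ at $(-r(b),l(b))$. Then $a$ and $b$ are non-adjacent exactly when $a$ lies southwest of $b$. No two of the points share a horizontal or vertical line.

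For a point $z$ on none of these lines, let $A(z)$ be the set of points of $A$ southwest of $z$, and $B(z)$ the set of points of $B$ northeast of $z$. No edge of $F$ joins these sets, so one of them has size less than $s$. Start with $z$ northwest of all points, and move it as follows. While some point lies further east than $z$, move east past one point if $|A(z)|<s$, and south past one point otherwise. Afterwards move south past the remaining points, one at a time.

A move east adds at most one point to $A(z)$ and none to $B(z)$. A move south adds at most one point to $B(z)$ and none to $A(z)$, and is made only when $|B(z)|<s$. So both sets have size at most $s$ throughout. The set of points northwest of $z$ grows by at most one point per move, from $\emptyset$ to $A\cup B$. Every non-edge with exactly one end in this set and the other end in $A\cup B$ has an end in $A(z)\cup B(z)$. We have thus ordered $A\cup B$ so that, for each initial segment, some $2s$ or fewer vertices meet all non-edges of $F-Z$ leaving it.

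Cut this order into at most $\lceil n/s^2\rceil$ consecutive segments $Y_1,Y_2,\dots$ of size at most $s^2$. Let $C_j$ be such a set of at most $2s$ vertices for $Y_1\cup\dots\cup Y_j$, and let $C_0=\emptyset$. Each \emph{piece}
\[
P_j=Z\cup C_{j-1}\cup Y_j\cup C_j
\]
has at most $k=s^2+6s$ vertices. Every non-edge of $F$ lies inside a piece. This is clear if it meets $Z$ or lies in one segment, so let its ends be $u\in Y_i$ and $v\in Y_j$ with $i<j$. If $i\le h<j$ and $v\notin P_h$, then $u\in C_h\subseteq P_{h+1}$. Hence the first of $P_i,\dots,P_j$ that contains $v$ also contains $u$.

So $F$ is determined by its pieces and the graphs they induce. For each piece there are at most $(n+1)^k$ choices of the vertices, and at most $(2k)^{2k}$ choices of the order of their endpoints. It follows that
\[
\log_2|\mathcal F|\le\lceil n/s^2\rceil\,(s^2+6s)\bigl(\log_2(n+1)+2\log_2(2k)\bigr),
\]
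which gives (\ref{count}).
\end{proof}

\begin{thm}\label{lowd}
For every $\Delta\ge1$ there is a graph $G$ of maximum degree $\Delta$ with $\cir(G)\ge\Delta/2$.
\end{thm}

\begin{proof}
Put $\gamma=1/\Delta$, and fix $0<\sigma\le1/(8\Delta)$ with $e^2\Delta(e\Delta\sigma)^\gamma\le1/4$. For a large even $n$, let $G$ be the union of $\Delta$ independent uniformly random perfect matchings on $n$ vertices, with repeated edges kept once. The expected number of repetitions is at most $\Delta^2/2$. So $G$ has at least $\Delta n/2-\Delta^2$ edges with probability at least $1/2$.

Let $1\le u\le\sigma n$ and $k=\lceil(1+\gamma)u\rceil\le2u$. The probability that some $u$ vertices span at least $k$ edges is at most
\[
\binom nu\binom{\Delta\binom u2}{k}\Bigl(\frac2n\Bigr)^k
\le\Bigl(\frac{en}u\Bigr)^u\Bigl(\frac{e\Delta u}n\Bigr)^{(1+\gamma)u}\le4^{-u}.
\]
These bounds sum to at most $1/3$. We may therefore fix $G$ with at least $\Delta n/2-\Delta^2$ edges in which each set $S$ of at most $\sigma n$ vertices spans $e(S)\le(1+\gamma)|S|$ edges. For large $n$ its maximum degree is exactly $\Delta$.

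Suppose that $d<\Delta/2$ models in normal form separate all non-adjacent pairs. Below, $O(1)$ denotes a quantity bounded in terms of $\Delta$. In each model, divide the sequence of $2n$ endpoints into $O(1)$ consecutive segments of size at most $\sigma n$. The \emph{profile} of a vertex records, for every model, the segments containing its start and its end, and whether its arc wraps. There are $O(1)$ profiles.

Given the profiles of distinct vertices $u$ and $v$, their adjacency is determined by $2d$ comparisons: $r(u)$ with $l(v)$, and $r(v)$ with $l(u)$, in each model. Call a comparison \emph{close} if the two endpoints lie in the same segment. The profiles determine which comparisons are close, and the outcomes of all the others.

We claim that all but $O(1)$ edges have at least two close comparisons. Fix an ordered pair of profiles with at most one, and let $uv$ and $u'v'$ be vertex-disjoint edges with this pair of profiles. If there is no close comparison, or if its outcomes for the two edges differ, then $uv'$ is an edge. If its outcome is the same for both, then by transitivity one of the pairs $uv'$, $u'v$ has that outcome too, and so is an edge. Thus any two edges with this pair of profiles meet or are joined by an edge. There are at most $2\Delta^2$ of them, and the claim follows.

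Now take one segment of one model. Let $P$ be the set of vertices whose arcs start in it, and $Q$ the set of those whose arcs end in it. The number of close comparisons of edges that take place in this segment is at most
\[
e(P\cup Q)+e(P\cap Q)\le(1+\gamma)(|P|+|Q|).
\]
Summing over all segments and models, and using the claim, we get $\Delta n-O(1)\le2(1+\gamma)dn$. But $2d\le\Delta-1$, so $2(1+\gamma)d\le\Delta-1/\Delta$. This is a contradiction for large $n$.
\end{proof}

\noindent
\textbf{Remark.} In both extremal problems, passing from intervals to arcs saves exactly one logarithmic factor. We have not tried to optimize the error term in Theorem \ref{upd}, and we do not know whether $\cir(G)\le\Delta/2+O(1)$ holds for all graphs of maximum degree $\Delta$.

\end{document}
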